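\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\n{\noindent}
\def\vv{\vskip 1em}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\TT{\mathbb T}
\def\V{\mathbb V}
\def\L{{\bf L}}
\def\e{{\bf e}}
\def\C{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\T{{\mathcal T}}
\def\ZZ{{\mathcal Z}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\newcommand{\wn}[1]{[\![#1]\!]}
\def\qedd{\hfill$\square$\goodbreak}

\begin{document}
\title{\bf Global Weak Solutions and Non-unique Conservative Solutions to a Variational Wave Equation in Three or More Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_{tt}-c(u)\dv(c(u)\nabla u)=0$ on a torus of dimension $d\geq 3$, for any periodic and nonconstant wave speed, such as that of a nematic liquid crystal. For all initial data in $H^1\times \L^2$, without smallness or symmetry, we construct global weak solutions. They are continuous in the energy space, and their energy equals the initial energy outside an arbitrarily short initial layer. We also show that the uniqueness of conservative solutions, known in one dimension, fails. There are smooth data, depending on a single space variable, with infinitely many solutions that conserve energy and momentum locally. The proofs use a convex integration scheme built on nonlinear waves trapped in thin wave guides.
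\end{abstract}

\section{Introduction}

This paper concerns the variational wave equation
\begin{equation}\label{1.1}
u_{tt}-c(u)\dv\big(c(u)\nabla u\big)~=~0,\qquad x\in\TT^d=\R^d/\Z^d,
\end{equation}
with data of finite energy:
\begin{equation}\label{1.2}
u[0]~=~(u_0,u_1)~\in~\HH~\doteq~H^1(\TT^d)\times\L^2(\TT^d).
\end{equation}
Here $u[t]\doteq(u(t,\cdot),u_t(t,\cdot))$. Our standing hypothesis is that
\begin{equation}\label{1.3}
c:\R\mapsto\,]0,\infty[\quad\hbox{is smooth, periodic and not constant.}
\end{equation}
In the theory of nematic liquid crystals \cite{HS}, $u$ is an angle and $c^2(u)=\alpha\cos^2u+\beta\sin^2u$. In this case (\ref{1.3}) holds whenever the equation is nonlinear.

For a smooth solution, the densities and fluxes of energy and momentum
\begin{equation}\label{1.4}
\begin{array}{ll}
e\doteq\frac12\big(u_t^2+c^2|\nabla u|^2\big),\quad& q\doteq-c^2u_t\nabla u,\\[2mm]
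p\doteq-u_t\nabla u,&\Sigma\doteq c^2\nabla u\otimes\nabla u+\frac12\big(u_t^2-c^2|\nabla u|^2\big)I
\end{array}
\end{equation}
obey the conservation laws
\begin{equation}\label{1.5}
e_t+\dv q~=~0,\qquad\qquad p_t+\dv\Sigma~=~0.
\end{equation}
We write $E(t)\doteq\int e(t,x)\,dx$, and call $E_0$ the energy of the data.
\vv
\n{\bf Definition 1.} A function $u$ is a {\it weak solution} of (\ref{1.1})-(\ref{1.2}) on $[0,T[$ if $t\mapsto u[t]$ is weakly continuous with values in $\HH$, satisfies (\ref{1.2}), and
\begin{equation}\label{1.6}
\iint\Big[\phi_tu_t-c(u)\nabla u\cdot\nabla\big(c(u)\phi\big)\Big]dxdt~=~0\qquad\hbox{for all }\phi\in\C^\infty_c(]0,T[\times\TT^d).
\end{equation}
It is {\it conservative} if, in addition, both laws (\ref{1.5}) hold in the sense of distributions, with the initial values of $e,p$ computed from $(u_0,u_1)$.
\vv
In one space dimension the Cauchy problem is well understood. Smooth solutions can break down in finite time \cite{GHZ}. Global weak solutions were obtained in \cite{ZZ} for monotone wave speeds. For general speeds and all data in $H^1(\R)\times\L^2(\R)$, Bressan and Zheng \cite{BZ} constructed a global conservative solution; see also \cite{HR}. Bressan, Chen and Zhang \cite{BCZ} then proved its uniqueness. In \cite{BCZ}, conservation is expressed by two balance laws for $(u_t\pm cu_x)^2$, which for smooth solutions are equivalent to (\ref{1.5}). This theory rests on the two families of characteristic curves.

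In higher dimensions, the available results concern classical solutions, for example their lifespan for small data \cite{DCL} and their blow-up under spherical symmetry \cite{HW}. The energy gives only weak compactness in $H^1$, and the term $cc'|\nabla u|^2$ in (\ref{1.6}) is not weakly continuous. To our knowledge, it has remained open whether general data, even smooth ones, admit a global weak solution, and whether the laws (\ref{1.5}) select a unique solution. For $d\geq3$ we answer the first question positively and the second negatively.
\vv
\n{\bf Theorem 1.} {\it Let $d\geq3$ and assume (\ref{1.3}). For every $(u_0,u_1)\in\HH$ and every $\delta>0$, the problem (\ref{1.1})-(\ref{1.2}) has infinitely many weak solutions on $[0,\infty[$ such that $t\mapsto u[t]$ is strongly continuous in $\HH$ and
\begin{equation}\label{1.7}
E(t)=E_0\quad\hbox{for all }t\geq\delta,\qquad\qquad|E(t)-E_0|\leq\delta\quad\hbox{for all }t\in[0,\delta].
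\end{equation}
For a dense set of data in $\HH$, there are infinitely many such solutions with $E(t)=E_0$ for all $t\geq0$.}
\vv
\n{\bf Theorem 2.} {\it Let $d\geq3$ and assume (\ref{1.3}).
\begin{itemize}
\item[(i)] There exist $T>0$ and data $u_0,u_1\in\C^\infty(\TT^d)$, depending only on $x_1$, for which (\ref{1.1})-(\ref{1.2}) has infinitely many conservative solutions on $[0,T[$.
\item[(ii)] For all data in a dense subset of $\HH$ there are infinitely many conservative solutions on some interval $[0,T[$, all strongly continuous in $\HH$. Every neighborhood of a constant state $(\bar u,0)$ contains such data with $T=\infty$.
\end{itemize}}
\n{\bf Remark 1.} For constant $c$, weak solutions are unique. Hence Theorem~2 covers every periodic speed for which it can be true. On the other hand, we do not claim that the solutions in Theorem~1 satisfy the local laws (\ref{1.5}), and we do not know whether one can take $\delta=0$ for all data. The case $d=2$ is left open.
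\vv
Solutions will be obtained as strong limits of smooth functions which satisfy (\ref{1.1}) up to an error, called the residual. The construction uses three ideas.
\begin{itemize}
\item Each approximation carries a reserve of energy, which dominates pointwise both the residual and the error in (\ref{1.5}). Energy at rest can be gathered into thin tubes without violating (\ref{1.5}). Thus errors need only be small after taking a supremum in time and averaging in space.
\item Sets of codimension two have zero capacity, so $u$ can be driven to any value on a thin tube. A tube of the right radius attracts a fixed portion of the residual and acts as a wave guide. A trapped wave, corrected by its second harmonic, then exerts a steady force which cancels part of this residual. Two other kinds of tubes turn the reserve into energy of the solution.
\item To start from arbitrary data we add a friction force, modeled on the subdifferential of $\nu\|u_t\|_{\L^\infty}$. It has total mass $\OO(\nu)$, and yet it keeps $u_t$ bounded in $H^1$ on every bounded time interval.
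\end{itemize}

The general framework is convex integration, which goes back to Nash \cite{N}. Subsolutions, and the device of closing the energy gap at the initial time, are taken from De Lellis and Sz\'ekelyhidi \cite{DLS}. For the Euler equations, existence for all data and density of data with many solutions were proved in \cite{W,SW}. Building blocks supported on tubes come from \cite{DS}, and the use of concentration from \cite{BV}. Our logarithmic profiles are the correctors of Cioranescu and Murat \cite{CM}, and the trapped wave is, to first order, a classical Gaussian beam. The idea of reaching a non-unique state through a one-dimensional compression is due to \cite{CDK,CKMS}. Convex integration has been applied to elastic waves with two speeds in \cite{MQ}, and to semilinear wave equations below the energy space in \cite{QZ}. In the present scalar equation the residual must be made small in $\L^1$, although second derivatives enter it linearly, and the laws (\ref{1.5}) must be maintained as well.

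Section~2 sets up the notation and explains how the reserve is redistributed. Section~3 shows how to add a prescribed amount of energy and momentum, and Section~4 how to reduce the residual. These two operations are iterated in Section~5. Theorems~1 and~2 are proved in Sections~6 and~7.

\section{Adapted variables and divergence-free corrections}

Set $v=F(u)\doteq\int_0^uc(s)\,ds$ and $a(v)\doteq c(u)^{-2}$. The function $a$ is again smooth, positive, periodic and nonconstant, and the map $u[t]\mapsto v[t]$ is a homeomorphism of $\HH$. The equation becomes $\N(v)=0$, where
\begin{equation}\label{2.1}
\N(v)~\doteq~a(v)v_{tt}+\tfrac12a'(v)v_t^2-\Delta v~=~(a(v)v_t)_t-\tfrac12a'(v)v_t^2-\Delta v .
\end{equation}
If $v$ has locally bounded energy and $\N(v)=0$ in distributions, by mollification we can use bounded $H^1$ test functions with compact support. The choice $c(u)\phi$ gives (\ref{1.6}). The quantities (\ref{1.4}) form the tensor
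$$\T(v)~\doteq~\Big(\tfrac12(av_t^2+|\nabla v|^2),~-v_t\nabla v,~-av_t\nabla v,~\nabla v\otimes\nabla v+\tfrac12(av_t^2-|\nabla v|^2)I\Big),$$
with values in $\V\doteq\R\times\R^d\times\R^d\times\R^{d\times d}_{sym}$. Its first component is $e(v)$. For any $\V$-valued field $G=(e,q,p,\Sigma)$ we write
$$G_0\doteq e,\qquad G'\doteq(q,p,\Sigma),\qquad\Div G\doteq(e_t+\dv q,~p_t+\dv\Sigma).$$
The element $\e\doteq(1,0,0,0)$ represents energy at rest. Given $A\geq1$, to be fixed in Section~5, define
\begin{equation}\label{2.2}
m(G)\doteq G_0-A|G'|.\qquad\hbox{Then}\quad m(G+\widetilde G)\geq m(G)+m(\widetilde G),\quad m(G)\geq-2A|G|.
\end{equation}

In Sections 2--5, $\Omega\subseteq\R\times\TT^d$ is open, $\partial=(\partial_t,\nabla)$, and $\la H\ra$ is the mean of $H$ over $\TT^d$. The letter $C$ denotes constants which depend only on $a$ and $d$. Constants in $\OO(\cdot)$ may depend on all functions that are being kept fixed. We put
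$$\ZZ(\Omega)\doteq\big\{Z\in\C_c^\infty(\Omega;\V)\,;~\Div Z=0\big\},\qquad
\wn{w}\doteq\sup_t\big(\|w(t)\|_{\L^2}+\|\partial w(t)\|_{\L^1}\big).$$
Every $Z\in\ZZ(\Omega)$ has $\int Z_0\,dx=0$ at all times. If $v$ is smooth and $w\in\C^\infty_c(\Omega)$, expanding the squares gives
\begin{equation}\label{2.3}
\int\big(e(v+w)-e(v)\big)\,dx~\geq~C^{-1}\|\partial w(t)\|^2_{\L^2}-C_v\wn{w},
\end{equation}
where $C_v$ depends only on $a$ and on a bound for $|\partial v|$ on the support of $w$.

Divergence-free fields are generated by the second order operator
\begin{equation}\label{2.4}
\PP U~\doteq~\Delta U-\big(0,~\nabla h,~0,~\nabla k+\nabla k^T-(\dv k)I\big),\qquad(h,k)\doteq\Div U.
\end{equation}
Indeed, $\Div\PP U=0$ for every $U$. Moreover $\PP U=\Delta U$ if $\Div U=0$.

We shall work with families indexed by an integer $\lambda\to\infty$. A family $D_\lambda$ is {\it negligible} if it is supported in a fixed compact subset of $\Omega$ and
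$$|D_\lambda(t,x)|\leq H_\lambda(\lambda x)\qquad\hbox{for some }H_\lambda\in\C(\TT^d)\hbox{ with }\la H_\lambda\ra\to0.$$

\n{\bf Lemma 1.} {\it Let $b\in\C_c^\infty(\Omega)$.
\begin{itemize}
\item[(i)] Let $P_\lambda\in\C^\infty(\TT^d;\V)$ be time independent, bounded in $\L^1$, with $\Div P_\lambda=0$. Then there are $Z_\lambda\in\ZZ(\Omega)$ such that $Z_\lambda-b\,\big(P_\lambda(\lambda x)-\la P_\lambda\ra\big)$ is negligible.
\item[(ii)] Let $H_\lambda\in\C(\TT^d)$ be bounded in $\L^1$. Then there are $Z_\lambda\in\ZZ(\Omega)$ such that $m(Z_\lambda)\geq b\,\big(H_\lambda(\lambda x)-\la H_\lambda\ra\big)-o(1)$, uniformly on $\Omega$.
\item[(iii)] If $D_\lambda$ is negligible, there are $Z_\lambda\in\ZZ(\Omega)$ with $m(Z_\lambda)\geq|D_\lambda|-o(1)$, uniformly on $\Omega$.
\end{itemize}}

\n{\bf Proof. 1.} Let $U_\lambda$ solve $\Delta U_\lambda=P_\lambda-\la P_\lambda\ra$ with zero mean, so that $\Div U_\lambda=0$. The Green function and its gradient are $\OO(|x|^{1-d})$. Hence $|U_\lambda|+|\nabla U_\lambda|\leq k*|P_\lambda|$ for a fixed $k\in\L^{(d+1)/d}(\TT^d)$. Take $Z_\lambda\doteq\PP\big(\lambda^{-2}b\,U_\lambda(\lambda x)\big)$. Separating the terms in which no derivative falls on $b$, we find
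\begin{equation}\label{2.5}
\Big|Z_\lambda-b\,\big(P_\lambda(\lambda x)-\la P_\lambda\ra\big)\Big|~\leq~\lambda^{-1}b_1\cdot(k*|P_\lambda|)(\lambda x),
\end{equation}
with $0\leq b_1\in\C_c^\infty(\Omega)$ independent of $\lambda$. This proves (i).
\vv
\n{\bf 2.} In (ii), by uniform approximation we may assume that $H_\lambda$ is smooth. With $P_\lambda=H_\lambda\e$, the bound (\ref{2.5}) gives the desired inequality up to an extra term $-b_1H^1_\lambda(\lambda x)$, where $H^1_\lambda\doteq2A\lambda^{-1}k*|H_\lambda|$. Now add the field constructed in the same way from $b_1$ and $H_\lambda^1$. By (\ref{2.2}), the extra term is replaced by $-b_1\la H^1_\lambda\ra-b_2H^2_\lambda(\lambda x)$, and so on. By Young's inequality, $H_\lambda^j\to0$ in $\L^{p_j}$, where $1/p_j=1-j/(d+1)$. After $d+1$ steps the extra term is uniformly small. This proves (ii), and (iii) follows by taking $b\geq 0$ equal to 1 on the supports of the $D_\lambda$. \qedd

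\section{Adding energy and momentum}

The next lemma increases $\T(v)$ by any tensor close to a positive multiple of $\e$, modulo $\ZZ(\Omega)$, at almost no other cost.
\vv
\n{\bf Lemma 2.} {\it There is $\kappa\in\,]0,1]$, depending only on $a,d$, with the following property. Let $v$ and $P$ be smooth on $\Omega$, with $P_0>0$ and $|P'|\leq\kappa P_0$, and let $\zeta\in\C^\infty_c(\Omega)$. For any $A,K\geq1$ and $\ve>0$ there exist $w\in\C^\infty_c(\Omega)$ and $Z\in\ZZ(\Omega)$ such that $\wn{w}\leq\ve$ and the remainder $R\doteq\T(v)+\zeta^2P+Z-\T(v+w)$ satisfies}
\begin{equation}\label{3.1}
m(R)-K\big|\N(v+w)-\N(v)\big|~\geq~-\ve,\qquad\qquad\sup_t\int R_0\,dx~\leq~\ve.
\end{equation}

\n{\bf Proof. 1.} Consider the following elements of $\V$:
$$\hbox{strings:}\quad(1,\,0,\,0,\,\Pi-I),\qquad\qquad\hbox{beams:}\quad(1,\,s\omega,\,\omega/s,\,\omega\otimes\omega).$$
Here $\Pi$ is the projection onto a coordinate 2-plane, $\omega$ is a unit vector parallel to an integer vector, and $s\in\{\min c,\max c\}$. Suppose that a linear functional $\xi\cdot q+\xi'\cdot p+M:\Sigma$, with $M$ symmetric, is nonnegative on all of them. Adding the beams with directions $\pm\omega$ shows that $M\geq0$. The average of the matrices $\Pi-I$ is $(\frac2d-1)I$, and $d\geq3$. Hence ${\rm tr}\,M\leq0$, and $M=0$. It follows that $s\xi+\xi'/s=0$ for two different values of $s$, so $\xi=\xi'=0$.

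Therefore we can select finitely many strings and beams $B_k$ such that the convex hull of the $B_k'$ contains $0$ in its interior. There are then $\kappa\in\,]0,1]$ and affine functions $\mu_k$, strictly positive for $|G'|\leq\kappa$, such that $(1,G')=\sum\mu_k(G')B_k$. Thus
$$\zeta^2P=\sum_k\beta_k^2B_k,\qquad\beta_k\doteq\zeta\,\big(P_0\,\mu_k(P'/P_0)\big)^{1/2}\in\C_c^\infty(\Omega).$$
By (\ref{2.2}) these terms can be treated one after the other, updating $v$ each time. For a single term $\beta^2B$ we shall find $w_\lambda$ and $Z_\lambda\in\ZZ(\Omega)$ such that $\wn{w_\lambda}\to0$ and
\begin{equation}\label{3.2}
\N(v+w_\lambda)-\N(v)\quad\hbox{and}\quad\T(v)+\beta^2B+Z_\lambda-\T(v+w_\lambda)\quad\hbox{are negligible.}
\end{equation}
Adding to $Z_\lambda$ a field given by Lemma~1(iii), we then obtain (\ref{3.1}) for large $\lambda$.
\vv
\n{\bf 2.} Let $\Gamma\subset\TT^d$ be a flat subtorus of codimension two, and $r$ the distance from $\Gamma$. Fix $r_0$ so that $\{r<2r_0\}$ is the product of $\Gamma$ and a disc. Let $\vp:\R\mapsto[0,1]$ be smooth, with $\vp=0$ on $]-\infty,0]$ and $\vp=1$ on $[1,\infty[$. Put
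$$\psi\doteq\vp\big(L^{-1}\ln(r_0/r)\big),\qquad L\doteq\lambda^3.$$
This function is smooth, and $\psi=1$ for $r\leq r_0e^{-L}$. In polar coordinates one computes
\begin{equation}\label{3.3}
\|\psi\|_{\L^2}+\|\nabla\psi\|_{\L^1}+\|\Delta\psi\|_{\L^1}+\|r\nabla\psi\|_{\L^\infty}=\OO(L^{-1}),\qquad
\|\nabla\psi\|^2_{\L^2}=\frac{2\pi|\Gamma|}{L}\int\vp'^2.
\end{equation}

\n{\bf 3.} Let $B$ be a string. Take $\Gamma$ parallel to $\ker\Pi$. Let $\Psi=M_\lambda\psi$, where $M_\lambda=\OO(\lambda^{1/2})$ is chosen so that $\frac12\lambda^2\la|\nabla\Psi|^2\ra=1$. Define $w_\lambda\doteq\beta\,\Psi(\lambda x)$. By (\ref{3.3}), the function
$$H_\lambda\doteq\Psi+\Psi^2+\lambda|\nabla\Psi|+\lambda\Psi|\nabla\Psi|+\lambda^2|\Delta\Psi|$$
tends to zero in $\L^1$, and $\wn{w_\lambda}\to0$. Recall that $a,a',a''$ are bounded and $\Psi$ does not depend on time. Hence both $\N(v+w_\lambda)-\N(v)$ and $\T(v+w_\lambda)-\T(v)-\beta^2P_\lambda(\lambda x)$ are $\OO(H_\lambda(\lambda x))$, where
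$$P_\lambda\doteq\lambda^2\big(\tfrac12|\nabla\Psi|^2,~0,~0,~\nabla\Psi\otimes\nabla\Psi-\tfrac12|\nabla\Psi|^2I\big).$$
By rotational symmetry, $\la P_\lambda\ra=B$. Let ${\bf n},{\bf n}^\perp$ be the radial and angular unit vectors around $\Gamma$. The last component of $P_\lambda$ has divergence $\lambda^2\Psi_r\Delta\Psi\,{\bf n}$. It becomes divergence free if we add $\lambda^2r\Psi_r\Delta\Psi\;{\bf n}^\perp\otimes{\bf n}^\perp$, whose $\L^1$ norm is $\OO(\lambda^2M_\lambda^2L^{-2})=o(1)$. Now Lemma~1(i) yields (\ref{3.2}).
\vv
\n{\bf 4.} Let $B$ be a beam. Since $d\geq3$, we can take $\Gamma$ to contain the direction $\omega$. Since $s$ is an extreme value of $c$, there is $v_*$ with $a(v_*)=s^{-2}$ and $a'(v_*)=0$. Let $\chi\in\C^\infty_c(\Omega)$ equal 1 near the support of $\beta$. Let $\Phi=\Phi(r)$ be smooth on $\TT^d$, supported in $\{r<r_0e^{-L}\}$, with $\la\Phi^2\ra=2$. Note that $\la|\Phi|\ra\to0$. Define
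$$w_\lambda\doteq\chi\,(v_*-v)\,\psi(\lambda x)+W,\qquad W\doteq\Lambda^{-1}\beta\,\Phi(\lambda x)\sin\theta,\qquad\theta\doteq\Lambda(\omega\cdot x-st),$$
with $\Lambda\omega\in2\pi\Z^d$. By (\ref{3.3}), the first term of $w_\lambda$ changes $\N$ and $\T$ by negligible amounts. Near the support of $W$ we have $v+w_\lambda=v_*+W$. Keep $\lambda$ fixed and let $\Lambda\to\infty$. Since $\omega\cdot\nabla\Phi=0$ and $a(v_*+W)=s^{-2}+\OO(\Lambda^{-2})$, we obtain
\begin{align*}
\N(v_*+W)&=-2\Phi(\lambda x)\,(s^{-1}\beta_t+\omega\cdot\nabla\beta)\cos\theta+\OO(\Lambda^{-1}),\\
\T(v_*+W)&=\tfrac12\beta^2\Phi^2(\lambda x)\,(1+\cos2\theta)\,B+\OO(\Lambda^{-1}).
\end{align*}
Moreover $\Div(B\cos2\theta)=0$, and therefore
$$\tfrac12\beta^2\Phi^2(\lambda x)\,B\cos2\theta~=~\PP\Big(-\frac{\beta^2\Phi^2(\lambda x)}{8\Lambda^2}\,B\cos2\theta\Big)+\OO(\Lambda^{-1}).$$
Choose $\Lambda=\Lambda(\lambda)$ so large that all the terms $\OO(\Lambda^{-1})$, including those in $W$ and $\partial W$, tend to zero uniformly. Because $\la|\Phi|\ra\to0$, the change in $\N$ is negligible and $\wn{w_\lambda}\to0$. Finally, the field $\frac12\Phi^2B$ is divergence free and has mean $B$. Lemma~1(i) gives (\ref{3.2}). \qedd

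\section{Reducing the residual}

Inside a wave guide, the equation will be governed by the operator
$$\M(V)~\doteq~(2-|\eta|^2+V)V_{\theta\theta}+\tfrac12V_\theta^2-\Delta_\eta V,\qquad\eta\in\R^2,\quad\theta\in\R/2\pi\Z.$$

\n{\bf Lemma 3.} {\it There are $R_0>0$ and a smooth function $V(\eta,\theta)$, with compact support in $\{|\eta|<R_0\}$, such that $|\M(V)|\leq2$ and}
\begin{equation}\label{4.1}
\mu(\eta)\doteq\max_\theta\M(V)(\eta,\theta)\qquad\hbox{\it satisfies}\qquad\int_{\R^2}\mu\,d\eta~<~0.
\end{equation}

\n{\bf Proof.} Let $\vp=e^{-|\eta|^2/2}$. The linear part of $\M$ annihilates $\vp\cos\theta$ and multiplies $\vp^2\cos2\theta$ by $-4$. The quadratic part maps $\vp\cos\theta$ to $-\vp^2(\frac14+\frac34\cos2\theta)$. Hence
$$\M\Big(\epsilon\vp\cos\theta-\tfrac3{16}\epsilon^2\vp^2\cos2\theta\Big)~=~-\tfrac14\epsilon^2\vp^2+\OO(\epsilon^3\vp^3).$$
Fix $\epsilon>0$ so small that the right side lies between $-1$ and $-\frac18\epsilon^2\vp^2$. Then multiply the function by a smooth cutoff at a large radius. By the Gaussian decay, this changes $\M$ by an amount whose maximum over $\theta$ is arbitrarily small in $\L^1\cap\L^\infty(\R^2)$. \qedd
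\vv
\n{\bf Lemma 4.} {\it There are $\gamma\in\,]0,1[$ and $K_0\geq1$, depending only on $a,d$, with the following property. Let $A\geq1$ and $K\geq K_0A$. Let $v\in\C^\infty(\Omega)$, let $\K\subset\Omega$ be compact, and $\ve>0$. Then there exist $w\in\C^\infty_c(\Omega)$ and $Z\in\ZZ(\Omega)$ such that $\wn{w}\leq\ve$ and $R\doteq\T(v)+Z-\T(v+w)$ satisfies}
\begin{equation}\label{4.2}
m(R)-K|\N(v+w)|~\geq~-(1-\gamma{\bf 1}_\K)\,K|\N(v)|-\ve\qquad\hbox{\it on }\Omega.
\end{equation}

\n{\bf Proof. 1.} Write $f\doteq\N(v)$. Fix a large perfect square $n$ and a small $\delta\in\,]0,\frac14]$, both to be specified. The number $\delta$ will depend only on $a,d$. Consider the open cubes in $\R\times\TT^d$ with side $1/j$ and centers in $(jn)^{-1}\Z^{1+d}$. Keep those cubes $Q_i$ which meet $\K\cap\{|f|\geq\ve/4K\}$. Call $z_i$ their centers and $f_i\doteq f(z_i)$. If the integer $j$ is large, then $\overline{Q_i}\subset\Omega$ and
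\begin{equation}\label{4.3}
|f-f_i|\leq\delta|f_i|,\qquad|v-v(z_i)|\leq\delta\qquad\hbox{on }Q_i.
\end{equation}
According to the class of its center modulo $j^{-1}\Z^{1+d}$, each cube gets one of $N\doteq n^{d+1}$ colors. Cubes of the same color are disjoint. Let $r_0\doteq1/(5\sqrt N)$. To each color $\alpha$ assign a point $Y_\alpha\in\TT^2$, so that the closed discs of radius $2r_0$ around these points are disjoint.

Choose cutoffs $0\leq b_i\leq\tilde\chi_i\leq\chi_i\leq\bar b_i\leq1$ in $\C_c^\infty(Q_i)$, each equal to 1 near the support of the previous one, with $b_i=1$ on the concentric closed cube of side $(1-\frac1n)/j$. For $n$ large, counting the cubes which contain a given point, we find
\begin{equation}\label{4.4}
\sum_i(\bar b_i-b_i)\leq\frac{(d+1)N}{n}\quad\hbox{on }\Omega,\qquad\quad\sum_ib_i\geq\frac N2\quad\hbox{on }\K\cap\{|f|\geq\ve/4K\}.
\end{equation}

\n{\bf 2.} We construct a perturbation $w_i$ in one cube $Q_i$ of color $\alpha$, dropping the index from the cutoffs. Assume $f_i>0$. The other case follows by replacing $v$ with $-v$ and $a(\cdot)$ with $a(-\,\cdot)$, which reverses the sign of $\N$ and preserves $\T$. By periodicity there is a point $v_*$ where $a'$ attains its positive maximum, such that $D\doteq v_*-v(z_i)\in[1,C]$. The function $h\doteq(v_*-v)/D$ satisfies $|h-1|\leq\delta$ on $Q_i$.

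Fix a radial $\vartheta\in\C^\infty(\R^2;[0,1])$, equal to 1 for $|y|\leq1$ and to 0 for $|y|\geq2$. Let $\Phi$ be the radial solution of $-\Delta\Phi=\vartheta$, $\Phi(0)=0$. Then $\Phi=-|y|^2/4$ for $|y|\leq1$, while $\Phi=-m_0\ln|y|+{\rm const}$ for $|y|\geq2$, with $m_0>0$. Set
$$\ell\doteq\frac{r_0}\lambda,\qquad\sigma\doteq\frac{f_i\ell^2}2,\qquad r\doteq\ell\,e^{-D/(m_0\sigma)},\qquad\Psi(y)\doteq D+\sigma\big(\Phi(y/r)-\Phi(y/\ell)\big).$$
The function $\Psi$ decreases radially from $D$ to $0$ and vanishes for $|y|\geq2\ell$. Moreover
\begin{equation}\label{4.5}
-\Delta\Psi=\frac\sigma{r^2}\,\vartheta(y/r)-\frac{f_i}2\,\vartheta(y/\ell),\qquad\qquad|\nabla\Psi|\leq\frac{C\sigma}{|y|}\,.
\end{equation}
From now on, $y$ denotes $(x_1,x_2)$ minus the nearest point of the lattice $\lambda^{-1}(Y_\alpha+\Z^2)$. In this way $\Psi$ becomes a periodic function of $\lambda x$. Since $\lambda^2\sigma=r_0^2f_i/2$ and $\la|\nabla\Psi|^2\ra=-\la\Psi\Delta\Psi\ra$, by (\ref{4.5}) we have
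\begin{equation}\label{4.6}
H_i^*\doteq|\nabla\Psi|^2+|\Delta\Psi|,\qquad\la H^*_i\ra\leq Cr_0^2f_i,\qquad\la\Psi+|\nabla\Psi|\ra\to0.
\end{equation}

We call $\{|y|\leq r\}$ the core. There we use the variable $\eta\doteq R_0y/r$, so that
$$\Psi=D-\sigma_1|\eta|^2,\qquad-\Delta\Psi=4\Theta,\qquad\hbox{with}\quad\sigma_1\doteq\frac{\sigma(1-r^2/\ell^2)}{4R_0^2},\quad\Theta\doteq\frac{\sigma_1R_0^2}{r^2}\,.$$
With $V$ as in Lemma~3, define
\begin{equation}\label{4.7}
w_i\doteq\chi h\Psi+\sigma_1\tilde\chi\,V\big(\eta,\,\Lambda(x_3-st)\big),\qquad s^2\doteq\frac1{a(v_*-2\sigma_1)},\qquad\Lambda^2\doteq\frac{a(v_*)\,\Theta}{a'(v_*)\,\sigma_1^2}\,.
\end{equation}
The functions $w_i$ have disjoint supports. We set $w\doteq\sum w_i$.
\vv
\n{\bf 3.} We now compute the residual. Outside the support of the second term in (\ref{4.7}),
\begin{equation}\label{4.8}
\N(v+w_i)~=~f-\chi h\Delta\Psi+\OO(\Psi+|\nabla\Psi|).
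\end{equation}
By (\ref{4.3}) and (\ref{4.5}), $f-\chi h\Delta\Psi\geq0$ on $Q_i$. In the core, near the support of $\tilde\chi$, we have
$$v+w_i=v_*+\sigma_1\xi,\qquad\xi\doteq-h|\eta|^2+\tilde\chi V,\qquad s^2a(v+w_i)-1=\frac{a'(v_*)}{a(v_*)}\,\sigma_1(2+\xi)+\OO(\sigma_1^2).$$
In $\N(v+w_i)$, the terms where a derivative falls on $h$ or $\tilde\chi$ have size
$$\OO\big(\sigma_1(\Lambda+r^{-1})\big)~=~\OO(\Theta\,r\sigma^{-1/2})~=~o(\Theta).$$
By the choice of $\Lambda$, the remaining terms give
\begin{equation}\label{4.9}
\N(v+w_i)~=~\Theta\Big[4h+\M(\tilde\chi V)+(1-h)|\eta|^2\tilde\chi V_{\theta\theta}+o(1)\Big],
\end{equation}
where $\tilde\chi$ is treated as a constant inside $\M$. Recall that $4\Theta=-\Delta\Psi$ in the core and that $4+\M(V)>0$. From (\ref{4.8})-(\ref{4.9}) we conclude that, up to negligible terms,
\begin{equation}\label{4.10}
|\N(v+w_i)|\leq|f|+CH_i^*\quad\hbox{on }Q_i,\qquad\quad|\N(v+w_i)|\leq|f|+H_i\quad\hbox{on }\{\tilde\chi=1\},
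\end{equation}
where $H_i\doteq-\Delta\Psi+\Theta\,\mu(\eta)+C\delta|\Delta\Psi|$. Here $\la\Delta\Psi\ra=0$ and $\la\Theta\mu\ra=\lambda^2\sigma_1\int\mu\,d\eta$. By (\ref{4.1}) and (\ref{4.6}), we can fix $\delta$ and $c_1>0$, depending only on $a,d$, so that for large $\lambda$
\begin{equation}\label{4.11}
\la H_i\ra~\leq~-2c_1r_0^2|f_i|.
\end{equation}

The gradient of the second term in (\ref{4.7}) is supported in the core and bounded by $C\Theta^{1/2}$. It follows that $|w_i|+|w_i|^2+|\partial w_i|$ is negligible, so that $\wn{w}\to0$. Moreover, again up to negligible terms,
\begin{equation}\label{4.12}
|\T(v+w_i)-\T(v)|~\leq~C|\partial w_i|^2~\leq~CH_i^*.
\end{equation}

\n{\bf 4.} Let $\Q\doteq K|\N(v+w)|+2A|\T(v+w)-\T(v)|-K|f|$. Since $K\geq A$, by (\ref{4.10}) and (\ref{4.12}) there is a negligible $D_\lambda$ with
$$\Q~\leq~\sum_i\Big[b_i\,(KH_i+CAH_i^*)+(\bar b_i-b_i)\,CKH_i^*\Big]+D_\lambda.$$
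Indeed, at any point at most one summand is nonzero. If $K_0$ is large, (\ref{4.6}) and (\ref{4.11}) give $\la KH_i+CAH^*_i\ra\leq-c_1Kr_0^2|f_i|$. The functions $H_i,H_i^*$ are periodic in $\lambda x$ and bounded in $\L^1$. Applying Lemma~1(ii)-(iii) to each term and summing, we obtain $Z\in\ZZ(\Omega)$ with
$$m(Z)-\Q~\geq~Kr_0^2\sum_i|f_i|\,\big(c_1b_i-C(\bar b_i-b_i)\big)-o(1).$$
Take $\gamma\doteq\min\{c_1/100,\,1/2\}$. By (\ref{4.3})-(\ref{4.4}), the right side is at least
$$\gamma K|f|\,{\bf 1}_\K-\frac\ve4-\frac{CK}n\max_\K|f|-o(1).$$
On the other hand, $m(R)-K|\N(v+w)|\geq m(Z)-\Q-K|f|$. Choosing first $n$, then $j$, and finally $\lambda$ large enough, we get (\ref{4.2}). \qedd

\section{From subsolutions to solutions}

From now on we fix
$$A\doteq\frac1{\gamma\kappa}\,,\qquad\qquad K\doteq K_0A.$$
We assume that the projection of $\Omega$ on the time axis is an interval $I$.
\vv
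\n{\bf Definition 2.} A pair $(v,G)$, smooth on $\Omega$, is a {\it subsolution} if
\begin{equation}\label{5.1}
m(G)~>~K|\N(v)|\qquad\hbox{on }\Omega,
\end{equation}
and the extension of $G$ by zero is continuous on $I\times\TT^d$. Its {\it gap} is $g(t)\doteq\int G_0(t,x)\,dx$.
\vv
\n{\bf Lemma 5.} {\it Let $(v,G)$ be a subsolution, $J\subset J'\subseteq I$ with $J$ compact and $J'$ open, and $\ve>0$. Then there are $w\in\C^\infty_c(\Omega)$ and $Z\in\ZZ(\Omega)$, supported in $\{t\in J'\}$, such that
$$\tilde v\doteq v+w,\qquad\widetilde G\doteq G+\T(v)+Z-\T(\tilde v)$$
is a subsolution, whose gap $\tilde g$ satisfies $\tilde g\leq(1-\frac\gamma4)g$ on $J$. For every $t\in I$ one has}
$$\tilde g(t)\leq2g(t),\qquad\|w[t]\|_\HH^2\leq Cg(t),\qquad\|w(t)\|_{\L^2}\leq\ve.$$

\n{\bf Proof.} Choose $\zeta\in\C_c^\infty(\Omega\cap\{t\in J'\};[0,1])$ with $\int\zeta^2G_0\,dx\geq g(t)/2$ for $t\in J$. Let $\K$ be its support, and $\Omega'$ an open neighborhood of $\K$ with compact closure in $\Omega\cap\{t\in J'\}$. On $\Omega'$ the function $\partial v$ is bounded, while $g(t)$ and $m(G)-K|\N(v)|$ have positive lower bounds.

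Working on $\Omega'$ with a small tolerance $\ve'$, apply Lemma~4 to $v$. Then apply Lemma~2 to the resulting function, with $P\doteq(\gamma G_0,G')$. This is allowed because $|G'|\leq G_0/A=\kappa P_0$. Call $w,Z$ the sums of the two corrections and $R^1,R^2$ the two remainders. Then $\widetilde G=G-\zeta^2P+R^1+R^2$, and
$$m(G-\zeta^2P)=(1-\gamma\zeta^2)G_0-A(1-\zeta^2)|G'|~\geq~(1-\gamma{\bf 1}_\K)\,m(G).$$
Adding (\ref{3.1}) and (\ref{4.2}) to this inequality, for small $\ve'$ we obtain
$$m(\widetilde G)-K|\N(\tilde v)|~\geq~(1-\gamma)\big(m(G)-K|\N(v)|\big)-2\ve'~>~0\qquad\hbox{on }\Omega'.$$
Outside $\Omega'$ nothing changes. By (\ref{2.3}) we have $\int R^1_0\,dx\leq C_v\ve'$, and hence
$$\tilde g\leq g-\gamma\int\zeta^2G_0\,dx+(C_v+1)\ve'.$$
Using (\ref{2.3}) once more, $C^{-1}\|\partial w(t)\|^2_{\L^2}\leq g-\tilde g+2C_v\ve'\leq g+2C_v\ve'$. All the claims follow if $\ve'$ is small. \qedd
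\vv
\n{\bf Theorem 3.} {\it Let $\Omega\subseteq S\doteq\,]T_1,T_2[\times\TT^d$. Let $v$ be defined on $S$, and let $(v,G)$ be a subsolution on $\Omega$, with $G=0$ elsewhere. Assume that $\|v[t]\|_\HH$ and $g(t)$ are locally bounded on $]T_1,T_2[$, and that the distribution $\N(v)$ on $S$ is the function ${\bf 1}_\Omega\N(v)$. Then, for any $\ve>0$, there are infinitely many functions $v^*$, equal to $v$ outside $\Omega$, such that
\begin{equation}\label{5.2}
\N(v^*)=0,\qquad\qquad\Div\T(v^*)=\Div\big(\T(v)+G\big)
\end{equation}
in the sense of distributions on $S$. The map $t\mapsto(v^*-v)[t]$ is continuous from $I$ to $\HH$, and for all $t\in I$}
\begin{equation}\label{5.3}
\int e(v^*)\,dx=\int e(v)\,dx+g(t),\quad~\|(v^*-v)[t]\|^2_\HH\leq Cg(t),\quad~\|(v^*-v)(t)\|_{\L^2}\leq\ve.
\end{equation}

\n{\bf Proof. 1.} Apply Lemma~5 repeatedly, with $J'=I$, tolerances $2^{-k}\ve$, and compact intervals $J_k$ whose interiors increase to $I$. This yields subsolutions $(v_k,G_k)$. We choose $J_{k+1}$ so large that the corrections made at step $k$ are supported in $\{t\in J_{k+1}\}$.

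Given $t\in I$, let $k(t)$ be the first index with $t\in J_k$. The steps $k\leq k(t)-2$ have no effect at time $t$. The next one at most doubles the gap, and each later step multiplies it by at most $1-\frac\gamma4$. Therefore $(v_k-v)[t]$ converges in $\HH$, locally uniformly on $I$, and the limit $v^*$ of the $v_k$ satisfies the two inequalities in (\ref{5.3}).

By (\ref{5.1}), both $G_k(t)$ and ${\bf 1}_\Omega\N(v_k)(t)$ tend to zero in $\L^1(\TT^d)$, with norms bounded by $Cg(t)$. Moreover $\T(v_k)+G_k-\T(v)-G\in\ZZ(\Omega)$. Letting $k\to\infty$, by dominated convergence we obtain (\ref{5.2}) and the identity in (\ref{5.3}).
\vv
\n{\bf 2.} Fix a nonzero $\phi\in\C_c^\infty(\Omega)$. For all small $s$, the pair $\big(v+s\phi,~G+\T(v)-\T(v+s\phi)\big)$ is a subsolution, with the same sum $\T(v)+G$. By step {\bf 1}, each $v+s\phi$ is an $\L^2_{loc}$ limit of functions with the required properties, for a larger constant $C$. Hence there are infinitely many of them. \qedd
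\vv
\n{\bf Corollary 1.} {\it Let $(v,G)$ be a subsolution on $I\times\TT^d$ and let $t_0\in I$. Then there is $U\in\HH$, with $\|U-v[t_0]\|_\HH^2\leq Cg(t_0)$, for which the following holds. There are infinitely many $v^*$ such that $v^*[\cdot]$ is continuous from $I\cap[t_0,\infty[$ to $\HH$, $v^*[t_0]=U$, and both (\ref{5.2}) and the identity in (\ref{5.3}) hold for $t>t_0$.}
\vv
\n{\bf Proof.} Let $J_k\doteq\{|t-t_0|\leq2^{-k}r\}\subset I$. At step $k\geq1$, apply Lemma~5 with $J=J_k$ and with $J'$ the interior of $J_{k-1}$. The corrections decay geometrically in $\HH$, uniformly in time, and only finitely many are nonzero near any $t\not=t_0$. The limit $(v_\infty,G_\infty)$ is thus a subsolution for $t>t_0$. Its gap tends to zero as $t\to t_0$, and $v_\infty[t]\to U\doteq v_\infty[t_0]$ in $\HH$. Now apply Theorem~3 on $\{t>t_0\}$. By (\ref{5.3}), every resulting solution tends to $U$ as $t\to t_0$. \qedd
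\vv
\n{\bf Remark 2.} Let $v$ be any smooth function on $[0,T]\times\TT^d$. For a large constant $M$, the pair $(v,M\e-\T(v))$ is a subsolution. By Theorem~3, $v$ is a weak limit of solutions with uniformly bounded energy which satisfy (\ref{1.5}) for $0<t<T$. In particular, the conservation laws do not make the set of solutions weakly closed.

\section{Global solutions for arbitrary initial data}

For a smooth function $v$ we write $E_v(t)\doteq\int e(v)\,dx$ and $n_v(t)\doteq\|\N(v)(t)\|_{\L^1}$. To use Theorem~3 we need a smooth $v$ which attains the given data and has $n_v$ uniformly small. We construct it first near $t=0$, and then extend it to all times.
\vv
\n{\bf Lemma 6.} {\it For every $U=(v_0,v_1)\in\HH$ there is $v\in\C^\infty(]0,1[\times\TT^d)$ such that $v[t]\to U$ in $\HH$ and $n_v(t)\to0$ as $t\to0$.}
\vv
\n{\bf Proof. 1.} Consider the linear operator
$$L_vw\doteq a(v)w_{tt}+\tfrac12a(v)_t\,w_t-\Delta w=(a(v)w_t)_t-\tfrac12a(v)_t\,w_t-\Delta w.$$
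Then $\N(v)=L_vv$, and smooth solutions of $L_vw=0$ conserve $\int\big(a(v)w_t^2+|\nabla w|^2\big)dx$.

Write $U=\sum_{j\geq0}U_j$, where each $U_j=(\vp_j,\psi_j)$ is a pair of trigonometric polynomials and $\|U_j\|_\HH=\OO(8^{-j})$. Put
$$h_j\doteq\frac{\Delta\vp_j-\frac12a'(v_0)v_1\psi_j}{a(v_0)}~\in~\L^2.$$
Fix an even real kernel $k$ on $\R^d$ whose Fourier transform is in $\C_c^\infty$ and equals 1 near the origin. Let $S_j$ be the convolution with $\Lambda_j^dk(\Lambda_jx)$, where $\Lambda_j$ is so large that $S_jU_j=U_j$ and $\|h_j-S_jh_j\|_{\L^2}\leq2^{-j}$. Define
$$h\doteq\sum_j(h_j-S_jh_j),\qquad v^\flat\doteq\tfrac12t^2e^{t\Delta}h,\qquad\chi_j(t)\doteq\chi(2^jt),$$
where $\chi\in\C_c^\infty([0,1[)$ equals 1 near $0$. As $t\to0$ we have $v^\flat[t]\to0$ in $\HH$, while $v^\flat_{tt}\to h$ and $\Delta v^\flat\to0$ in $\L^2$. We shall solve the coupled system
\begin{equation}\label{6.1}
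v=v^\flat+\sum_j\chi_jS_jw_j,\qquad\qquad L_vw_j=0,\qquad w_j[0]=U_j.
\end{equation}

\n{\bf 2.} Let $X_n$ be the space of trigonometric polynomials of degree $\leq N_n$, where $N_n\to\infty$ and $U_0,\ldots,U_n\in X_n\times X_n$. In (\ref{6.1}) keep only $j\leq n$, and require $w_j^n(t)\in X_n$ and $L_{v^n}w_j^n\perp X_n$. This is a second order system of ODEs with a positive definite mass matrix. It conserves each of the quantities $\int\big(a(v^n)(\partial_tw^n_j)^2+|\nabla w_j^n|^2\big)dx$. Hence it has a solution on $[0,1]$, with $\|w_j^n[t]\|_\HH=\OO(8^{-j})$ uniformly in $n,j,t$.

Along a subsequence, $v^n$ and all the $w_j^n$ converge in $\C([0,1];\L^2)$. By the equation, each Fourier coefficient of $a(v^n)\partial_tw_j^n$ is uniformly Lipschitz in time for large $n$. We can thus assume that $a(v^n)\partial_tw^n_j$, and therefore $\partial_tw_j^n$, converges weakly in $\L^2$, uniformly in $t$. Since $S_j$ has finite rank, $v^n_t$ converges strongly in $\C([0,1];\L^2)$. This allows us to pass to the limit, and gives a weak solution of (\ref{6.1}).

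Each $w_j[\cdot]$ is weakly continuous, and $\int\big(a(v)(\partial_tw_j)^2+|\nabla w_j|^2\big)dx$ never exceeds its initial value. Consequently $w_j[t]\to U_j$ and $v[t]\to U$ strongly in $\HH$, as $t\to0$.

For $t>0$ the sum in (\ref{6.1}) is locally finite, so $v$ is $\C^1$ in time with values in $\C^\infty(\TT^d)$. We may then write
\begin{equation}\label{6.2}
\partial_t^2w_j=b\,\Delta w_j-\rho\,\partial_tw_j,\qquad b\doteq\frac1{a(v)},\qquad\rho\doteq\frac{a(v)_t}{2a(v)}\,.
\end{equation}
By induction on $l$, (\ref{6.1})-(\ref{6.2}) show that $w_j\in\C^l(]0,1[;H^{1-l})$ and $v\in\C^l(]0,1[;\C^\infty)$ for all $l$. Hence $v$ is smooth.
\vv
\n{\bf 3.} Dropping the index $j$, from (\ref{6.2}) we get
\begin{equation}\label{6.3}
b\,L_v(Sw)=\big[S\dv(b\nabla w)-b\,S\dv\nabla w\big]-S(\nabla b\cdot\nabla w)+\big[\rho\,Sw_t-S(\rho w_t)\big].
\end{equation}
The first bracket is a commutator of the type in \cite{DL}. It equals
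$$\int_{\R^d}\Lambda^{d+1}(\nabla k)(\Lambda y)\cdot\nabla w(x-y)\,\big(b(x-y)-b(x)\big)\,dy,$$
so its $\L^1$ norm is at most $\|\nabla b\|_{\L^2}\|\nabla w\|_{\L^2}\int|y||\nabla k|\,dy$. The right side of (\ref{6.3}) is therefore a bilinear map of $(\nabla b,\rho)\in\L^2$ and $\partial w\in\L^2$ into $\L^1$, bounded uniformly in $j$. As $t\to0$ it converges to its value on the initial data. Since $S_jU_j=U_j$, this value is $S_jh_j-h_j$. Now
$$\N(v)=L_vv^\flat+\sum_j\Big[\chi_jL_v(S_jw_j)+2a(v)\chi_j'S_j\partial_tw_j+\big(a(v)\chi_j''+\tfrac12a(v)_t\chi_j'\big)S_jw_j\Big].$$
The $j$-th summand is $\OO(2^{-j})$ in $\L^1$, uniformly in time, and tends to $a(v_0)(S_jh_j-h_j)$ as $t\to0$. Since $L_vv^\flat\to a(v_0)h$ in $\L^1$, we conclude that $n_v(t)\to0$. \qedd
\vv
\n{\bf Lemma 7.} {\it Let $v\in\C^\infty(]0,\tau]\times\TT^d)$, $T>\tau$, and $\nu,\ve>0$. Put $C_*\doteq1+(2E_v(\tau)/\min a)^{1/2}$. Then there are a positive $\tau'\in\,]\tau-\ve,\tau[$ and $\tilde v\in\C^\infty(]0,T]\times\TT^d)$, equal to $v$ for $t\leq\tau'$, such that for $t\in[\tau',T]$}
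\begin{equation}\label{6.4}
E_{\tilde v}(t)+\nu\int_{\tau'}^t\|\tilde v_t\|^2_{\L^2}\,ds\leq E_v(\tau)+\ve,\qquad
n_{\tilde v}(t)\leq C_*\nu+\ve+n_v(\tau){\bf 1}_{\{t<\tau+\ve\}}.
\end{equation}

\n{\bf Proof. 1.} Let $X_n$ be the space of trigonometric polynomials of degree $\leq n$. Choose an even integer $r=r(n)$ so large that $\|\psi\|_{\L^\infty}\leq2\|\psi\|_{\L^r}$ on $X_n$. With $M\doteq1+\max|v_t(\tau,\cdot)|$, consider the smooth convex functional
$$\psi~\mapsto~\nu\Big(M^r+\int\psi^r\,dx\Big)^{1/r}+\frac\nu2\int\psi^2\,dx.$$
Its gradient is $f_n(\psi)=\nu\psi^{r-1}\big(M^r+\int\psi^r\big)^{\frac1r-1}+\nu\psi$. H\"older's inequality and convexity give
\begin{equation}\label{6.5}
\|f_n(\psi)\|_{\L^1}\leq\nu\big(1+\|\psi\|_{\L^2}\big),\qquad\int f_n(\psi)\psi\,dx\geq\nu\|\psi\|^2_{\L^2}+\nu\big(\|\psi\|_{\L^r}-M\big)_+.
\end{equation}
For $t\in[\tau,T+1]$ let $V=V^n(t)\in X_n$ solve $\N(V)+f_n(V_t)\perp X_n$, where $V[\tau]$ is the projection of $v[\tau]$. Testing with $V_t$ gives $E_V'=-\int f_n(V_t)V_t\,dx$. Hence the solution exists on the whole interval and, by (\ref{6.5}),
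\begin{equation}\label{6.6}
\int_\tau^{T+1}\|V_t\|_{\L^\infty}\,dt~\leq~\frac{2E_V(\tau)}\nu+2M(T+1).
\end{equation}

\n{\bf 2.} Differentiate the equation in time and test with $V_{tt}$. By convexity the friction term has a favorable sign, so that
$$\frac d{dt}\int\big(a(V)V_{tt}^2+|\nabla V_t|^2\big)dx~\leq~-\int\big(3a'(V)V_tV_{tt}^2+a''(V)V_t^3V_{tt}\big)dx.$$
Since $|V_t^3V_{tt}|\leq\|V_t\|_{\L^\infty}(V_t^4+V_{tt}^2)$, the quantity
$$Y\doteq\int\big(a(V)V_{tt}^2+|\nabla V_t|^2+V_t^4\big)dx\qquad\hbox{satisfies}\qquad Y'\leq C\|V_t\|_{\L^\infty}Y.$$
For large $n$ we have $|V_t|\leq M$ at time $\tau$, hence $|f_n(V_t)|\leq\nu(1+M)$ at that time. Thus $Y(\tau)$ is bounded uniformly in $n$. By (\ref{6.6}), so is $Y(t)$ on $[\tau,T+1]$.

Along a subsequence, $V^n$ and $V^n_t$ converge in $\C([\tau,T+1];\L^2)$. The limit $V$ has $V_{tt},\nabla V_t\in\L^\infty_t\L^2_x$ and $V[\tau]=v[\tau]$. Moreover,
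$$E_V(t)+\nu\int_\tau^t\|V_t\|^2_{\L^2}\,ds\leq E_v(\tau),\qquad\qquad\big|\la\N(V),\phi\ra\big|\leq C_*\nu\int\|\phi(t)\|_{\L^\infty}\,dt$$
for every test function $\phi$ supported in $\{\tau<t<T+1\}$.
\vv
\n{\bf 3.} Extend $V$ by $v$ for $t<\tau$. Then $V[\cdot]$ is continuous in $\HH$ and $V_{tt}$ is locally bounded in $\L^2$. Choose $\tau'$ so close to $\tau$ that $E_v$, $n_v$ and $\nu\int^t\|v_t\|_{\L^2}^2ds$ oscillate by less than $\ve/4$ on $[\tau',\tau]$. Let a superscript $\epsilon$ denote a standard mollification in $(t,x)$. Then
$$V^\epsilon[t]\to V[t]~\hbox{ in }\HH,\qquad\qquad\N(V^\epsilon)-\N(V)^\epsilon\to0~\hbox{ in }\L^1(\TT^d),$$
uniformly for $t\in[\tau',T]$. Indeed, $\Delta$ commutes with mollification, the term $a'(V)V_t^2$ is continuous in $\L^1$, and $a(V^\epsilon)V^\epsilon_{tt}-(a(V)V_{tt})^\epsilon=\OO(\epsilon)$ in $\L^1$ by Cauchy's inequality.

Set $\tilde v\doteq V+\zeta(t)(V^\epsilon-V)$, where $\zeta$ increases smoothly from 0 to 1 within a compact subinterval of $]\tau',\tau[$. On this subinterval $V^\epsilon\to V$ with all derivatives. Hence (\ref{6.4}) holds for small $\epsilon$. \qedd

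\subsection{Proof of Theorem 1.}

\n{\bf 1.} Let $U=(v_0,v_1)$ be the transformed data, and assume $\delta\leq1$. If $E_0=0$, then $v\equiv v_0$ is a constant solution. Apply Theorem~3 on $\Omega=\,]0,\delta[\times\TT^d$ with $G=g(t)\e$, where $0<g\leq\delta$ and $g\to0$ at both endpoints. This gives (\ref{1.7}). In the rest of the proof we assume $E_0>0$, and set $T_1\doteq\delta/2$.

We claim that there is $\sigma>0$ with the following property. If $v$ is smooth on $]0,T_1]\times\TT^d$, with $v[t]\to U$ as $t\to0$, $E_v\leq E_0+1$ and $n_v\leq\sigma$, then
\begin{equation}\label{6.7}
\int_0^{T_1}\|v_t\|^2_{\L^2}\,dt~\geq~\sigma.
\end{equation}
Otherwise we would find a sequence with $v_t\to0$ in $\L^2$, $\nabla v\rightharpoonup\nabla v_0$, and $n_v\to0$ uniformly. In the limit, $\int a(v_0)v_1\phi(0,x)\,dx=\iint\nabla v_0\cdot\nabla\phi\,dxdt$ for all $\phi\in\C_c^\infty([0,T_1[\times\TT^d)$. This forces $\Delta v_0=0$ and $v_1=0$, contrary to $E_0>0$.
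\vv
\n{\bf 2.} Write $B_v\doteq E_v+Kn_v$. Fix $\nu>0$ with $C_*\nu\leq\frac14\min\{\sigma,\delta/K\}$, where $C_*$ is computed with the energy $E_0+1$. Restrict the function of Lemma~6 to $]0,\tau]$ and extend it to $]0,T_1]$ by Lemma~7. If $\tau$ and $\ve$ are small, the resulting function $v$ satisfies $n_v\leq\sigma$ and $B_v<E_0+\delta$. By (\ref{6.4}) and (\ref{6.7}) it also satisfies $E_v(T_1)\leq E_0-\nu\sigma/2$.

Apply Lemma~7 again, from $T_1$ to $T_1+1$, with much smaller $\nu$ and $\ve$. The bound $B_v<E_0+\delta$ is preserved, and now $B_v<E_0$ for $t\geq\delta$. Repeating this at the times $T_1+1,T_1+2,\ldots$, we obtain $v\in\C^\infty(]0,\infty[\times\TT^d)$ with
$$B_v<E_0+\delta~\hbox{ for }t>0,\qquad B_v<E_0~\hbox{ for }t\geq\delta,\qquad v[t]\to U,~~B_v(t)\to E_0~\hbox{ as }t\to0.$$

\n{\bf 3.} Let $\overline E(t)$ be any smooth function with $\overline E>B_v$ on $]0,\infty[$. Approximate $K|\N(v)|$ from above by a smooth function, and then add a positive function of $t$. This gives a smooth $G_0$ with
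$$G_0>K|\N(v)|,\qquad\qquad\int G_0\,dx=\overline E(t)-E_v(t).$$
Thus $(v,G_0\e)$ is a subsolution on $]0,\infty[\times\TT^d$.

Since $B_v$ is continuous, we can choose $\overline E$ with values in $[E_0,E_0+\delta]$, equal to $E_0$ for $t\geq\delta$, and tending to $E_0$ as $t\to0$. Theorem~3 yields infinitely many solutions with energy $\overline E(t)$. As $t\to0$ the gap tends to zero, so by (\ref{5.3}) they all converge to $U$ in $\HH$. This proves the first statement.

For the second, choose $\overline E\equiv E_0+\delta$. Then $g(t)\to\delta$ as $t\to0$. Corollary~1, with $t_0$ small, gives data within distance $C\sqrt\delta$ of $U$ which have infinitely many global solutions of constant energy. Since $U$ and $\delta$ were arbitrary, such data are dense. \qedd

\section{Non-uniqueness of conservative solutions}

It remains to prove Theorem~2. Part (ii) is now immediate. Smooth data are dense in $\HH$, and they have a classical solution $v$ on some interval $]-T,T[$. For a constant state we take $T=\infty$. The pair $(v,\ve\e)$ is a subsolution and $\Div(\T(v)+\ve\e)=0$. The claim follows from Corollary~1 with $t_0=0$ and $\ve$ small.

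For part (i), we construct a smooth planar solution which focuses a positive amount of energy, with zero momentum, on a hyperplane. This energy will serve as the reserve $G$.
\vv
\n{\bf 1.} We recall the one-dimensional construction of \cite{BZ}, writing $x$ for $x_1$. With $k\doteq c'(u)/8c^2(u)$, consider the semilinear system
\begin{equation}\label{7.1}
\left\{\begin{array}{ll}
\alpha_Y=k(\cos\beta-\cos\alpha)Q,&\beta_X=k(\cos\alpha-\cos\beta)P,\\[1mm]
P_Y=k(\sin\beta-\sin\alpha)PQ,&Q_X=k(\sin\alpha-\sin\beta)PQ,\\[1mm]
u_X=\frac1{4c}P\sin\alpha,&u_Y=\frac1{4c}Q\sin\beta,\\[1mm]
x_X=c\,t_X=\frac14(1+\cos\alpha)P,\qquad&-x_Y=c\,t_Y=\frac14(1+\cos\beta)Q.
\end{array}\right.
\end{equation}
Fix $\bar u$ with $c'(\bar u)>0$. Given an even $W\in\C_c^\infty(\R;[0,\pi])$, at the point $(X,Y)=(\xi,-\xi)$ prescribe
$$u=\bar u,\qquad\alpha=\beta=W(\xi),\qquad P=Q=1,\qquad t=0,\qquad x=\int_0^\xi\cos^2(W/2).$$
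We use three facts from \cite{BZ}.
\begin{itemize}
\item[(a)] The equations are compatible, and a contraction argument gives a unique solution on a strip $|X+Y|\leq h$. It is smooth because $W$ is smooth. The data are uniformly bounded, so we can fix a small $h>0$, independent of $W$, such that $k>0$, $P,Q\in[\frac12,2]$, $|\alpha-W(X)|\leq1$ and $|\beta-W(Y)|\leq1$ on this strip.
\item[(b)] The forms
\begin{align*}
\omega_1&\doteq\tfrac18\big[(1-\cos\alpha)P\,dX-(1-\cos\beta)Q\,dY\big],\\
\omega_2&\doteq-\tfrac1{8c}\big[(1-\cos\alpha)P\,dX+(1-\cos\beta)Q\,dY\big]
\end{align*}
are closed. On the regular set $\{\alpha\not=\pi,~\beta\not=\pi\}$ the map $(X,Y)\mapsto(t,x)$ is a local diffeomorphism. There $u$ is a classical solution of (\ref{1.1}), with $\omega_1=e\,dx-q\,dt$ and $\omega_2=p\,dx-\Sigma\,dt$.
\item[(c)] If $W\not=\pi$ a.e., then $u$ is a well defined function of $(t,x)$. It is a weak solution of bounded energy, with data $(\bar u,\tan(W/2))$. The regular set is mapped one-to-one onto a set of full measure in the image of the strip.
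\end{itemize}
The system and its data are invariant under the exchange of $X,\alpha,P$ with $Y,\beta,Q$ and of $x$ with $-x$. Hence $u$ is even in $x$, and $x=0$ on the diagonal $X=Y$.

Let $\ve\doteq h/10$. Choose $W^+$ as above, nonincreasing in $|\xi|$, supported in $[-\ve,\ve]$, and such that $\pi-W^+$ vanishes only at $0$, to infinite order. Then
$$W^-(\xi)\doteq W^+\big((|\xi|-\ve)_+\big)$$
is smooth as well. Both functions describe the same data $(\bar u,\bar u_1)$ at $t=0$. Here $\bar u_1\doteq\tan(W^+/2)$ is square integrable in $x$ and smooth for $x\not=0$.

In both cases $t_Y$ is uniformly positive where $|Y|>2\ve$. Hence $|t|$ is bounded below, by some $\tau>0$, on the boundary of the strip. Taking $h$ and $\tau$ small, we also have $u=\bar u$ whenever $|t|<\tau$ and $|x|\geq1/4$. The solutions below can thus be regarded as functions on $\TT^d$.
\vv
\n{\bf 2.} For $t<0$ we use $W^-$. Along a vertical line, $\rho\doteq\pi-\alpha$ satisfies
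$$\rho_Y=-4ck\,t_Y+kQ(1-\cos\rho)=-4ck\,t_Y+\OO(1)\cdot\rho,$$
and $\rho\geq0$ on the initial line. Integrating backward, we see that $\rho>0$ wherever $t<0$. The same holds for $\pi-\beta$. Therefore the set $\{-\tau<t<0\}$ is regular. Each level set of $t$ in this region is a graph over the $X$ axis, along which $x$ increases strictly from $-\infty$ to $+\infty$. We thus obtain a smooth solution $u^-(t,x)$ for $-\tau<t<0$.

The points $(\xi,-\xi)$ with $|\xi|>\ve$ are regular. Hence, away from $x=0$, the solution $u^-$ is smooth up to $t=0$, and $u^-[t]\rightharpoonup(\bar u,\bar u_1)$ as $t\to0-$. Since $\omega_1$ is closed, its energy is
$$\tfrac14\int(1-\cos W^-)\,d\xi~=~\tfrac12\int\bar u_1^2\,dx+\ve.$$
Its momentum density is odd in $x$, bounded in $\L^1$, and tends to zero away from the origin. Consequently, as $t\to0-$,
\begin{equation}\label{7.2}
e(t,\cdot)~\rightharpoonup~\tfrac12\bar u_1^2+\ve\,\delta_{x=0},\qquad\qquad p(t,\cdot)~\rightharpoonup~0.
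\end{equation}

\n{\bf 3.} For $t\geq0$ we use $W^+$, and call $u^+$ the weak solution given by (c). This solution is conservative. Indeed, at a.e.\ point where $\alpha=\pi$ we have $\alpha_Y=0$, and hence $\beta=\pi$ because $k>0$. The same is true with $\alpha,\beta$ exchanged. Thus $dt=dx=0$ a.e.\ outside the regular set. For a test function $\phi(t,x)$, apply Stokes' formula to $\phi\,\omega_1$ and $\phi\,\omega_2$, and change variables on the regular set. This gives (\ref{1.5}), with initial values $e=\frac12\bar u_1^2$ and $p=0$.

Next, fix a small $\xi>0$ and let $D\doteq\pi-W^+(\xi)>0$. On the triangle $\{X\leq\xi,~Y\leq\xi,~X+Y\geq0\}$, the functions $\rho=\pi-\alpha$ and $\rho'=\pi-\beta$ have boundary data in $[0,D]$ and satisfy
$$|\rho_Y|+|\rho'_X|~\leq~C(\rho^2+\rho'^2).$$
If $\xi$ is small, then $|\rho|,|\rho'|\leq2D$ on the triangle, and
$$\rho(\xi,\xi)=\rho'(\xi,\xi)~\geq~D-C\xi D^2~>~0.$$
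The points $(\xi,\xi)$ are therefore regular. Hence there is $T\in\,]0,\tau[$ such that $u^+$ is smooth on an open neighborhood of the segment $\{0<t\leq T,~x=0\}$.
\vv
\n{\bf 4.} Choose a smooth function $s:\,]0,T[\,\mapsto\,]0,\frac14[$, with $s(0+)=0$ and $A|s'|<1$, so small that $u^+$ is smooth on
$$\Omega\doteq\big\{(t,x)\in\,]0,T[\times\TT^d\,;~|x_1|<s(t)\big\}.$$
Let $\vartheta\in\C^\infty(\R)$ be positive on $]-1,1[$, zero elsewhere, with integral 1. Define $G=(G_0,q,0,0)$ on $\Omega$ by
$$G_0\doteq\frac\ve{s(t)}\,\vartheta\Big(\frac{x_1}{s(t)}\Big),\qquad\qquad q\doteq\Big(\frac{s'(t)\,x_1}{s(t)}\,G_0,\,0,\ldots,0\Big).$$
Then $m(G)>0$ on $\Omega$ and $\Div G=0$ for $t>0$. Moreover $G_0(t,\cdot)\rightharpoonup\ve\,\delta_{x_1=0}$ as $t\to0+$.

Set $v\doteq F(u^-)$ for $t<0$ and $v\doteq F(u^+)$ for $t\geq0$. The two pieces have the same Cauchy data at $t=0$, so $\N(v)=0$ on $]-\tau,T[\times\TT^d$. By (\ref{7.2}) and step {\bf 3}, the energy and momentum components of $\T(v)+G$ have the same traces from both sides of $t=0$. Hence $\Div(\T(v)+G)=0$ on the whole domain.

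The pair $(v,G)$ is a subsolution on $\Omega$, with gap $g=\ve$. Theorem~3 gives infinitely many functions $v^*$ of bounded energy, with $\N(v^*)=0$ and $\Div\T(v^*)=0$ on $]-\tau,T[\times\TT^d$. By the equation and the energy bound, $t\mapsto v^*[t]$ is weakly continuous. For $t<0$, all the functions $u=F^{-1}(v^*)$ coincide with the smooth planar solution $u^-$. Taking $-\tau/2$ as the initial time, we obtain infinitely many conservative solutions with the same smooth data. \qedd

\begin{thebibliography}{99}

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions to a variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 217} (2015), 1069--1101.

\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation, {\it Comm. Math. Phys.} {\bf 266} (2006), 471--497.

\bibitem{BV} T.~Buckmaster and V.~Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, {\it Ann. of Math.} {\bf 189} (2019), 101--144.

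\bibitem{CDK} E.~Chiodaroli, C.~De Lellis and O.~Kreml, Global ill-posedness of the isentropic system of gas dynamics, {\it Comm. Pure Appl. Math.} {\bf 68} (2015), 1157--1190.

\bibitem{CKMS} E.~Chiodaroli, O.~Kreml, V.~M\'acha and S.~Schwarzacher, Non-uniqueness of admissible weak solutions to the compressible Euler equations with smooth initial data, {\it Trans. Amer. Math. Soc.} {\bf 374} (2021), 2269--2295.

\bibitem{CM} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in {\it Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II}, Pitman, 1982.

\bibitem{DS} S.~Daneri and L.~Sz\'ekelyhidi, Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, {\it Arch. Ration. Mech. Anal.} {\bf 224} (2017), 471--514.

\bibitem{DLS} C.~De Lellis and L.~Sz\'ekelyhidi, On admissibility criteria for weak solutions of the Euler equations, {\it Arch. Ration. Mech. Anal.} {\bf 195} (2010), 225--260.

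\bibitem{DL} R.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989), 511--547.

\bibitem{DCL} Y.~Du, G.~Chen and J.~Liu, The almost global existence to classical solution for a 3-D wave equation of nematic liquid-crystals, arXiv:1208.0246.

\bibitem{GHZ} R.~Glassey, J.~Hunter and Y.~Zheng, Singularities of a variational wave equation, {\it J. Differential Equations} {\bf 129} (1996), 49--78.

\bibitem{HR} H.~Holden and X.~Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 201} (2011), 871--964.

\bibitem{HW} Y.~Hu and G.~Wang, Singularity for a multidimensional variational wave equation arising from nematic liquid crystals, arXiv:1910.08671.

\bibitem{HS} J.~Hunter and R.~Saxton, Dynamics of director fields, {\it SIAM J. Appl. Math.} {\bf 51} (1991), 1498--1521.

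\bibitem{MQ} S.~Mao and P.~Qu, Non-uniqueness for the nonlinear dynamical Lam\'e system, arXiv:2502.07385.

\bibitem{N} J.~Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.} {\bf 60} (1954), 383--396.

\bibitem{QZ} P.~Qu and M.~Zhang, Sharp non-uniqueness of weak solutions to the semilinear wave equation, arXiv:2609.15442.

\bibitem{SW} L.~Sz\'ekelyhidi and E.~Wiedemann, Young measures generated by ideal incompressible fluid flows, {\it Arch. Ration. Mech. Anal.} {\bf 206} (2012), 333--366.

\bibitem{W} E.~Wiedemann, Existence of weak solutions for the incompressible Euler equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28} (2011), 727--730.

\bibitem{ZZ} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation with general data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 22} (2005), 207--226.

\end{thebibliography}
\end{document}
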